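\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbX}{\partial_* X}
\newcommand{\mbY}{\partial_* Y}
\newcommand{\mbh}{\partial_* h}

\title[A rank-one CAT(0) group and its Morse boundary]{A short proof that a rank-one CAT(0) group is determined by its Morse boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney and Murray showed that the maps of Morse boundaries induced by quasi-isometries of proper cocompact CAT(0) spaces are exactly the 2-stable quasi-M\"obius homeomorphisms. We give a short proof. Two applications of the quasi-M\"obius inequality show that such a map takes contracting lines passing near a common point to lines passing near a common point, and the theorem follows directly from this. Continuity is never used. As a supplement, we show that 2-stability need not be assumed for the inverse map.
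\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic space records its large-scale geometry. A quasi-isometry extends to a homeomorphism of boundaries that is quasi-M\"obius, meaning that it distorts cross-ratios in a controlled way. Paulin \cite{Pau} proved that, for proper cocompact hyperbolic spaces, every quasi-M\"obius homeomorphism arises in this way.

The visual boundary of a CAT(0) space cannot play this role, since its topology is not a quasi-isometry invariant \cite{CK}. Charney and Sultan \cite{CS} obtained an invariant by keeping only the contracting rays. Their space, extended to all proper geodesic spaces by Cordes \cite{Co}, is the Morse boundary $\mbX$. Charney and Murray \cite{ChMu} found the analogue of Paulin's theorem for it. We prove their theorem in the following form; the terms are defined in Section~\ref{sec:forward}.

\begin{maintheorem}
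Suppose that $X$ and $Y$ are proper CAT(0) spaces, each with a cocompact group of isometries, and that $|\mbX|\ge 3$. For a bijection $f:\mbX\to\mbY$, and in particular for a homeomorphism, the following are equivalent.
\begin{enumerate}
\item $f=\mbh$ for some quasi-isometry $h:X\to Y$.
\item $f$ is quasi-M\"obius, and both $f$ and $f^{-1}$ are 2-stable.
\item $f$ is quasi-M\"obius and 2-stable.
\end{enumerate}
\end{maintheorem}

What is proved in \cite[Theorems 3.8 and 4.4]{ChMu} is the equivalence of (1) and (2) for homeomorphisms. A simpler proof of that equivalence is our main purpose, and it is complete at the end of Section~\ref{sec:main}. The introduction of \cite{ChMu} words the condition as in (3), although the proof there uses 2-stability of $f^{-1}$. So that this reading is also covered, we prove in Section~\ref{sec:inverse} that (3) suffices. Nothing else depends on that supplement.

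A rank-one CAT(0) group that is not virtually cyclic has at least three points in its Morse boundary \cite{Mu}, which gives the group-theoretic form of the theorem.

\begin{cor}
Two rank-one CAT(0) groups, neither virtually cyclic, are quasi-isometric exactly when some bijection between their Morse boundaries is 2-stable and quasi-M\"obius.
\end{cor}

The argument in \cite{ChMu} first shows that every contracting four-tuple has a small cross-ratio in some order. A case analysis then joins nearby ideal triangles by ``small flips'', and $h(x)$ is defined as a barycenter formed from all triangles centered near $x$. Separate arguments produce a quasi-inverse and prove $\mbh=f$, the latter by studying convergence in $X\cup\mbX$. Small cross-ratios also underlie the extension to proper cocompact geodesic spaces by Charney, Cordes and Murray \cite{CCM} and the version of Mousley and Russell \cite{MR} for hierarchically hyperbolic groups. Liu \cite{Liu} and Han and Liu \cite{HL} give further equivalent conditions.

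We replace all of these steps by one statement, Proposition~\ref{key}: \emph{if a contracting line passes near $x$, then the line joining the images of its endpoints passes near $h(x)$.} The reason is visible in a tree. Let $x$ be the center of a triple of ends, and let the line from $u$ to $v$ pass through $x$. Each of $u,v$ shares its direction at $x$ with at most one end of the triple. We can therefore exchange two of the ends for $u$ and $v$, one at a time, without moving the center. Each exchange is a vanishing cross-ratio, so it moves the center of the image triple a bounded distance, and the last image triple has the line from $f(u)$ to $f(v)$ as a side. The coarse Lipschitz bound, the quasi-inverse and the identity $\mbh=f$ each follow from the proposition in a few lines. The facts we need about ideal triangles come from a direct computation with Busemann functions.

Extending $f$ through centers of triples, and changing a triple one vertex at a time, are ideas of \cite{Pau} and \cite{ChMu}. Our proof that (1) implies (2) is essentially that of \cite{ChMu}. The pigeonhole behind the exchange is a coarse form of the three-point normalization of quasi-M\"obius maps \cite{V}, and recognizing a point by the geodesics through it is familiar from M\"obius rigidity \cite{Bo}. No result of \cite{ChMu} or of its successors is used below.

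\section{Preliminaries}

\subsection{Contracting geodesics}
Throughout, $X$ and $Y$ are proper CAT(0) spaces. The nearest point projection to a geodesic $\alpha$ is denoted $\pi_\alpha$; it is 1-Lipschitz. A \emph{line} is a bi-infinite geodesic.

\begin{definition}
A geodesic $\alpha$ is \emph{$D$-contracting} if $d(\pi_\alpha(x),\pi_\alpha(y))\le D$ whenever $d(x,y)\le d(x,\alpha)$.
\end{definition}

We use three elementary facts \cite[Chapters II.2 and II.8]{BH}.
\begin{enumerate}
\item[(P1)] \textbf{Convexity.} If $\rho$ and $\sigma$ are asymptotic rays, then $d(\rho(t),\sigma(t))$ is non-increasing. So is $d(\rho(t),\beta)$, for a line $\beta$ having the endpoint of $\rho$ as one of its endpoints.

\item[(P2)] \textbf{Parallel Lines.} A line with the same endpoints as a $D$-contracting line $\alpha$ is at Hausdorff distance at most $D$ from $\alpha$. Indeed, the two bound a flat strip, and if its width is $w$, then two points $w$ apart on the far side have projections $w$ apart.

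\item[(P3)] \textbf{Busemann Functions.} For a ray $\rho$ with endpoint $b$, the function $B_b(x)=\lim_{t\to\infty}\bigl(d(x,\rho(t))-t\bigr)$ depends only on $b$, up to an additive constant. It is convex and 1-Lipschitz, and it decreases at unit speed along every geodesic heading to $b$. By the triangle inequality, $B_a+B_b$ attains its minimum at every point of a line from $a$ to $b$.
\end{enumerate}

\subsection{The Morse boundary}
The points of $\mbX$ are the endpoints of contracting rays. Its direct limit topology \cite{CS} plays no part in our arguments. We quote the following standard properties, which are also part of the background of \cite{ChMu}.
\begin{enumerate}
\item[(P4)] \textbf{Visibility.} Distinct points of $\mbX$ are joined by a contracting line.

\item[(P5)] \textbf{Contracting Triangles.} For every $r$ there is a $D$ with the following property. If each of two distinct points $a,b$ is an endpoint of some $r$-contracting line passing within $r$ of a point $x$, then every line from $a$ to $b$ is $D$-contracting.

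\item[(P6)] \textbf{Quasi-isometry Invariance.} A quasi-isometry $h:X\to Y$ induces a homeomorphism $\mbh:\mbX\to\mbY$. It sends the endpoint of a contracting ray $\rho$ to the endpoint of a ray at finite Hausdorff distance from $h(\rho)$. For every $D$ there is an $E$ such that the image of each $D$-contracting line is at Hausdorff distance at most $E$ from an $E$-contracting line.
\end{enumerate}
For (P4) see \cite[Lemmas 2.6 and 2.9]{Mu}. Property (P5) is \cite[Lemma 2.6]{Mu} applied to the rays from $x$ to $a$ and $b$, since contraction constants are controlled on passing to subsegments and to nearby geodesics (\cite{BF}, \cite[Lemmas 2.4 and 2.5]{Mu}). For (P6) see \cite[Main Theorem and Corollary 2.10]{CS}. That corollary concerns rays. For a line $\alpha$, take a subsequential limit of the segments $[h\alpha(-n),h\alpha(n)]$ and apply \cite[Lemma 2.5 and Theorem 2.9]{CS} in the same way.

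\section{Boundary maps induced by quasi-isometries}\label{sec:forward}

When a map $f:\mbX\to\mbY$ is understood, we write $a'$ for $f(a)$. Pairs and triples always consist of distinct points.

\subsection{Two-stable maps}
Let $\mbX^{(n,D)}$ be the set of $n$-tuples of distinct points of $\mbX$ such that all lines joining two of them are $D$-contracting. By (P4) and (P5), each tuple of distinct points belongs to one of these sets.

\begin{definition}
A map $f:\mbX\to\mbY$ is \emph{2-stable} if the image of each $\mbX^{(2,D)}$ is contained in some $\mbY^{(2,E)}$.
\end{definition}

\subsection{Cross-ratios}
Let $a,b,c\in\mbX$ be distinct and let $\alpha$ be a line joining $a$ and $c$. Consider all limits of sequences $\pi_\alpha(\rho(t_i))$, where $\rho$ is a ray to $b$ and $t_i\to\infty$. They form a nonempty bounded subset of $\alpha$ \cite[Section 3]{Mu}, and $\pi_\alpha(b)$ is defined to be its barycenter. All we need from this definition is that
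\begin{equation}\label{min}
\pi_\alpha(b)\text{ minimizes $B_b$ on $\alpha$.}
\end{equation}
To see this, note that $\pi_\alpha(\rho(t_i))$ minimizes $d(\,\cdot\,,\rho(t_i))-t_i$ on $\alpha$, and that these 1-Lipschitz functions converge to $B_b$. So each limit point is a minimizer. The minimizers form a closed interval, which therefore contains the barycenter.

\begin{definition}
The absolute value of the \emph{cross-ratio} of distinct points $a,b,c,d\in\mbX$ is
\[
|[a,b,c,d]|=\sup_\alpha\, d(\pi_\alpha(b),\pi_\alpha(d)),
\]
where $\alpha$ runs over the lines joining $a$ and $c$. A bijection $f:\mbX\to\mbY$ is \emph{quasi-M\"obius} if for every $D$ there is a continuous non-decreasing function $\psi_D$ such that
\[
|[a',b',c',d']|\le\psi_D\bigl(|[a,b,c,d]|\bigr)\qquad\text{for all }(a,b,c,d)\in\mbX^{(4,D)},
\]
and the same is true of $f^{-1}$.
\end{definition}

These are the definitions of \cite{ChMu}; the sign of the cross-ratio will not be needed. Call $x$ an \emph{$r$-center} of a triple in $\mbX$ if every line joining two of its points passes within $r$ of $x$.

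\begin{lemma}\label{centers}
Let $a,b,c\in\mbX$ be distinct, let $\alpha$ be a line joining $a$ and $c$, and put $m=\pi_\alpha(b)$.
\begin{enumerate}
\item If $x$ is within $r$ of $\alpha$, of some line from $b$ to $a$, and of some line from $b$ to $c$, then $d(x,m)\le 5r$.
\item If $\alpha$ is $D$-contracting, then $m$ is a $3D$-center of $\{a,b,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Parametrize $\alpha$ and the given line $\beta$ from $b$ to $a$ so that both head to $a$ and both are within $r$ of $x$ at time $0$. By (P1), $d(\alpha(t),\beta(t))\le 2r$ for $t\ge0$. Since $B_b$ increases at unit speed along $\beta$, we get
\[
B_b(\alpha(t))\ge B_b(\alpha(0))+|t|-4r
\]
for $t\ge 0$. The line from $b$ to $c$ gives the same inequality for $t\le0$. Now \eqref{min} forces $d(m,\alpha(0))\le4r$.

(2) By (P2) and symmetry it suffices to treat a line $\beta$ from $b$ to $a$. Normalize $B_a(m)=B_b(m)=0$, and let $z$ be the point of $\beta$ with $B_b(z)=0$. By (P3), $B_a(z)\le0$.

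Let $\rho$ be the ray from $m$ to $b$. As $B_b\ge0$ on $\alpha$ and $B_b(\rho(t))=-t$, we have $d(\rho(t),\alpha)=t$ and $\pi_\alpha(\rho(t))=m$. Any point $w$ with $B_b(w)<0$ satisfies $d(w,\rho(t))<t$ for large $t$, so it projects within $D$ of $m$. Letting $w\to z$ along $\beta$ gives $d(\pi_\alpha(z),m)\le D$.

Put $s=d(z,\alpha)$, and let $z_1$ be the point reached by moving a distance $s$ along $\beta$ from $z$ toward $a$. Contraction gives $d(\pi_\alpha(z_1),m)\le 2D$. Projecting to $\alpha$ does not increase distances to points of $\alpha$, so it does not increase $B_a$. Hence
\[
-2D\le B_a(\pi_\alpha(z_1))\le B_a(z_1)=B_a(z)-s\le -s,
\]
and $d(z,m)\le s+D\le3D$.
\end{proof}

\begin{theorem}\label{forward}
If $h:X\to Y$ is a quasi-isometry, then $f=\mbh$ is quasi-M\"obius, and $f$ and $f^{-1}$ are 2-stable.
\end{theorem}

\begin{proof}
Let $h$ have constants $(\lambda,\epsilon)$. Properties (P6) and (P5) show that $f$ is 2-stable. Let $(a,b,c,d)\in\mbX^{(4,D)}$, and let $p,q$ be the projections of $b,d$ to a line joining $a$ and $c$. They are $3D$-centers of $\{a,b,c\}$ and $\{a,d,c\}$. By (P6) and (P2), $h(p)$ and $h(q)$ are $r$-centers of the image triples, where $r=3\lambda D+\epsilon+2E$. Lemma~\ref{centers}(1) then gives
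\[
|[a',b',c',d']|\le d(h(p),h(q))+10r\le\lambda\,|[a,b,c,d]|+\epsilon+10r .
\]
The same applies to $f^{-1}$, which is induced by a quasi-inverse of $h$.
\end{proof}

\section{Quasi-isometries induced by boundary maps}

\emph{In this section $X$ and $Y$ are cocompact, $|\mbX|\ge3$, and $f:\mbX\to\mbY$ is a 2-stable quasi-M\"obius bijection.} Constants may depend on $X$, $Y$, $f$ and the parameters named, but not on the points involved.

\subsection{Extending \texorpdfstring{$f$}{f} to the interior}

\begin{definition}
A pair or triple in $\mbX$ is an \emph{$r$-frame at $x$} if every line joining two of its points is $r$-contracting and passes within $r$ of $x$.
\end{definition}

An $r$-frame at $x$ is an $(r+d(x,\tilde x))$-frame at any other point $\tilde x$. Conversely, by Lemma~\ref{centers}(1),
\begin{equation}\label{unique}
\text{if a triple is an $r$-frame at $x$ and an $s$-frame at $\tilde x$, then $d(x,\tilde x)\le5r+5s$.}
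\end{equation}

Fix one triple in $\mbX$. It is a frame, with a single constant, at all points of a compact set whose translates cover $X$. Translating it, we obtain for every $x\in X$ a triple $T_x$ that is a frame at $x$ with that constant. By 2-stability, the lines joining points of $f(T_x)$ are uniformly contracting. So by Lemma~\ref{centers}(2) we can choose points $h(x)\in Y$ and a constant $K$ such that
\[
\text{$T_x$ is a $K$-frame at $x$}\qquad\text{and}\qquad\text{$f(T_x)$ is a $K$-frame at $h(x)$.}
\]
This defines $h:X\to Y$. We show that $f$ treats all other frames as it treats the chosen ones.

\begin{lemma}[Exchange]\label{exchange}
For every $r$ there is an $r_1\ge r$ with the following property. If a triple $T$ and a pair $\{u,v\}$ are $r$-frames at $x$, then there are $b,c\in T$ such that $\{u,b,c\}$ and $\{u,v,c\}$ are triples and are $r_1$-frames at $x$.
\end{lemma}

\begin{proof}
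Say that $p\in T$ is \emph{opposite} $w\in\mbX$ if $p\ne w$ and every line from $w$ to $p$ passes within $4r$ of $x$. Of any two points $p,q\in T$, at least one is opposite $w$. This is clear if $w\in\{p,q\}$. Otherwise let $\alpha$ join $p$ and $q$. The point $\pi_\alpha(x)$ lies on one of the two subrays starting at $\pi_\alpha(w)$, say the one heading to $p$. By Lemma~\ref{centers}(2) and (P1), this whole subray is within $3r$ of every line from $w$ to $p$. So $p$ is opposite $w$.

Thus two points of $T$ are opposite $u$, and one of those two is opposite $v$. Call that one $c$ and the other $b$. All the lines in question pass within $4r$ of $x$, and they are uniformly contracting by (P5).
\end{proof}

\begin{lemma}\label{flip}
For every $r$ there is a $C$ with the following property. If the triples $\{a,b,c\}$ and $\{a,d,c\}$ are $r$-frames at the same point, then $d(\pi_\alpha(b'),\pi_\alpha(d'))\le C$ for every line $\alpha$ joining $a'$ and $c'$.
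\end{lemma}

\begin{proof}
We may assume $b\ne d$. By (P5), $(a,b,c,d)\in\mbX^{(4,D)}$ with $D$ depending only on $r$. By Lemma~\ref{centers}(1), $|[a,b,c,d]|\le10r$. Take $C=\psi_D(10r)$.
\end{proof}

\begin{proposition}\label{key}
For every $r$ there is an $R$ such that, for all $x\in X$, the map $f$ takes $r$-frames at $x$ to $R$-frames at $h(x)$.
\end{proposition}

\begin{proof}
It is enough to consider a pair $\{u,v\}$, and we may assume $r\ge K$. Lemma~\ref{exchange} gives three $r_1$-frames at $x$,
\[
T_x=\{a,b,c\},\qquad\{u,b,c\},\qquad\{u,v,c\},
\]
each sharing two points with the next. By 2-stability there is an $E$, depending only on $r$, such that the three image triples lie in $\mbY^{(3,E)}$. Let $C$ be the constant of Lemma~\ref{flip} for $r_1$.

Suppose $h(x)$ is an $s$-center of one image triple, and let $\alpha$ join the two points that it shares with the next. By Lemma~\ref{centers}(1), $h(x)$ is within $5s$ of the projection to $\alpha$ of the outgoing vertex. It is therefore within $5s+C$ of the projection of the incoming vertex. By Lemma~\ref{centers}(2), $h(x)$ is a $(5s+C+3E)$-center of the next triple.

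Start with $s=K$ and apply this twice. We find that $\{u',v',c'\}$, and hence $\{u',v'\}$, is a frame at $h(x)$ with a constant depending only on $r$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{theorem}\label{reverse}
If $f^{-1}$ is also 2-stable, then $h$ is a quasi-isometry and $\mbh=f$.
\end{theorem}

\begin{proof}
(i) \emph{The map $h$ is coarsely Lipschitz.} If $d(x,\tilde x)\le1$, then $T_{\tilde x}$ is a $(K+1)$-frame at $x$. By Proposition~\ref{key}, $f(T_{\tilde x})$ is a frame at $h(x)$ with a uniform constant. It is also a $K$-frame at $h(\tilde x)$, so \eqref{unique} bounds $d(h(x),h(\tilde x))$ by a constant $\lambda$. Subdividing geodesics gives $d(h(x),h(\tilde x))\le\lambda\, d(x,\tilde x)+\lambda$ for all $x,\tilde x$.

(ii) \emph{It has a coarsely Lipschitz quasi-inverse.} Construct $k:Y\to X$ from $f^{-1}$ in the same way; it is coarsely Lipschitz by (i). Since $f(T_x)$ is a $K$-frame at $h(x)$, Proposition~\ref{key} for $f^{-1}$ makes $T_x$ a frame at $kh(x)$ with a uniform constant. So \eqref{unique} bounds $d(x,kh(x))$. By symmetry $d(y,hk(y))$ is bounded too, and $h$ is a quasi-isometry.

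(iii) \emph{It induces $f$.} Let $\ell$ be a line joining $u,v\in\mbX$. By (P2), $\{u,v\}$ is a frame, with a single constant, at every point of $\ell$. By Proposition~\ref{key}, $h(\ell)$ lies in a bounded neighborhood of a line joining $u'$ and $v'$. Hence $\mbh(u)\in\{u',v'\}$. There are at least two choices of $v\neq u$, so $\mbh(u)=u'$.
\end{proof}

Theorems \ref{forward} and \ref{reverse} show that conditions (1) and (2) of the Main Theorem are equivalent. This completes the proof of the theorem of Charney and Murray.

\subsection{Two-stability of the inverse}\label{sec:inverse}

Condition (2) contains condition (3), so the following supplement finishes the Main Theorem as we stated it.

\begin{theorem}\label{onesided}
The conclusion of Theorem~\ref{reverse} holds without the hypothesis on $f^{-1}$.
\end{theorem}

\begin{proof}
Only part (ii) used that hypothesis. Lemma~\ref{exchange} holds in $Y$, and Lemma~\ref{flip} holds for $f^{-1}$, because neither uses 2-stability. Increasing $K$, choose a triple $T_y$ that is a $K$-frame at $y$ for each $y\in Y$.

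\smallskip
\emph{Step 1. For every $r$ there is an $s$ such that, if $w\in T_x$ and $\{u',w'\}$ is an $r$-frame at $h(x)$, then every line from $u$ to $w$ passes within $s$ of $x$.}

Assume $r\ge K$. By Lemma~\ref{exchange} we can write $T_x=\{w,e,c\}$ so that the triple $\{w',u',c'\}$ is an $r_1$-frame at $h(x)$. Let $\alpha$ join $w$ and $c$; it is $K$-contracting. Lemma~\ref{flip} for $f^{-1}$ gives $d(\pi_\alpha(u),\pi_\alpha(e))\le C$. By Lemma~\ref{centers}, $d(x,\pi_\alpha(e))\le5K$, and $\pi_\alpha(u)$ is a $3K$-center of $\{w,u,c\}$. Take $s=C+8K$.

\smallskip
\emph{Step 2. A bound $r$ on $d(h(x),h(\tilde x))$ gives a bound on $d(x,\tilde x)$.}

Here all constants depend only on $r$. Take two points $u,v\in T_{\tilde x}$, so that $\{u',v'\}$ is a $(K+r)$-frame at $h(x)$. Lemma~\ref{exchange} gives $b,c\in T_x$ such that $\{u',b',c'\}$ and $\{u',v',c'\}$ are frames at $h(x)$, hence also at $h(\tilde x)$. By Step 1 at $x$ and at $\tilde x$, the point $x$ is a center of $\{u,b,c\}$ and $\tilde x$ is a center of $\{u,v,c\}$. For a line $\alpha$ joining $u$ and $c$, Lemma~\ref{centers}(1) puts $x$ near $\pi_\alpha(b)$ and $\tilde x$ near $\pi_\alpha(v)$. These two projections are near each other by Lemma~\ref{flip} for $f^{-1}$.

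\smallskip
\emph{Step 3. Every $y\in Y$ is uniformly close to $h(X)$.}

Take two points $u',v'\in T_y$, a line $\ell'$ joining them, and a line $\ell$ joining $u$ and $v$. By (P2), $\{u',v'\}$ is a $K$-frame at every point $\ell'(t)$. Lemma~\ref{exchange}, applied with $T_{\ell'(t)}$, extends it to a triple $\{u',v',w_t'\}$ that is a frame at $\ell'(t)$ with a uniform constant. Put $\sigma(t)=\pi_\ell(w_t)$. By Lemma~\ref{flip} for $f^{-1}$, there is a uniform $C$ such that $d(\sigma(t),\sigma(\tilde t))\le C$ whenever $|t-\tilde t|\le1$.

For $i\in\Z$ put $y_i=h(\ell(i))$ and $\delta_i=d(y_i,\ell')$, and define $t_i$ by $\ell'(t_i)=\pi_{\ell'}(y_i)$. In this paragraph all constants depend only on an upper bound for $\delta_i$. Lemma~\ref{exchange} gives $c\in T_{\ell(i)}$ such that $\{u',v',c'\}$ is a frame at $y_i$. By Step 1 and Lemma~\ref{centers}(1), $\ell(i)$ is near $\pi_\ell(c)$. As $\{u',v',w'_{t_i}\}$ is also a frame at $y_i$, Lemma~\ref{flip} for $f^{-1}$ puts $\pi_\ell(c)$ near $\sigma(t_i)$. Thus $d(\ell(i),\sigma(t_i))\le\theta(\delta_i)$ for a non-decreasing function $\theta$ independent of $y$, and so
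\begin{equation}\label{progress}
|i-j|\le C|t_i-t_j|+C+\theta(\delta_i)+\theta(\delta_j).
\end{equation}

We finish with the usual argument that contracting geodesics are Morse (see \cite{AK}). By (i), $d(y_i,y_{i+1})\le\lambda$. Fix a positive integer $N\ge2CK$, and call $i$ \emph{far} if $\delta_i>N\lambda$. Since $\ell'$ is $K$-contracting, $|t_i-t_j|\le K$ whenever $i$ is far and $|i-j|\le N$. So if $i,\dots,j-1$ are all far, then $|t_i-t_j|\le K(j-i)/N+K$, and \eqref{progress} yields
\[
\tfrac12(j-i)\le CK+C+\theta(\delta_i)+\theta(\delta_j).
\]
By Proposition~\ref{key} the $\delta_i$ are bounded, although so far the bound may depend on $y$. Hence every run of consecutive far integers is finite. For a maximal run $i,\dots,j-1$ we have $\delta_i,\delta_j\le(N+1)\lambda$, so its length is at most a constant $L$ independent of $y$. Therefore $\delta_i\le(N+L)\lambda$ for all $i$.

Now \eqref{progress} shows that $i\mapsto t_i$ is a quasi-isometric embedding of $\Z$ in $\R$, so it is unbounded above and below. Its steps are at most $\lambda$, and $d(y,\ell')\le K$. Thus some $y_i$ is within $K+(N+L+1)\lambda$ of $y$.

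\smallskip
By Step 3 we can choose $k:Y\to X$ with $hk$ at bounded distance from the identity. By Step 2, $kh$ is at bounded distance from the identity, and $k$ takes points at distance at most $1$ to points at bounded distance, so it is coarsely Lipschitz. This replaces (ii).
\end{proof}

Charney and Murray conjecture that a quasi-M\"obius homeomorphism is automatically 2-stable \cite[Conjecture 4.6]{ChMu}. Theorem~\ref{onesided} shows that $f$ is 2-stable if and only if $f^{-1}$ is, but it does not settle their conjecture.

\end{document}
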